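\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Price Regulation and Asymmetric Network Spillovers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Zhou (2026) show that, in undirected networks, standard price regulations typically have a vanishing relative effect on monopoly profit and consumer surplus as spillovers become strong. We determine the limiting effect of every closed convex regulation in every network, directed or not. Neutrality turns out to be fragile. Unless the network has a common left and right Perron vector, a regulation is neutral if it lets prices move without bound in one particular direction, and otherwise it leaves a vanishing share of both profit and surplus. Price ceilings and bounds on price differences are always of the second kind. For these instruments, a formula in two eigenvalues covers both regimes at every spillover level, with errors of optimal order. In such networks no fixed regulation, convex or not, secures a lasting proportional gain for consumers.
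\end{abstract}

\section{Introduction}

Demand spillovers are seldom reciprocal. Advertisers gain more from readers than readers gain from advertisers, and a small national market follows the fashions of a large one more than it shapes them. A firm selling at both ends of such a link cuts its price where influence originates and collects where it lands. Price ceilings, parity rules and caps on price indices all restrict this practice, so their effects should depend on the direction of spillovers.

Li and Zhou (2026) analyze these instruments when all links are reciprocal. They prove that the instruments are generically inefficient at a fixed spillover intensity $\delta$. Their second theorem concerns the limit in which $\delta$ approaches the level where unregulated profit becomes infinite. There the instruments are typically \emph{neutral}: regulated profit and consumer surplus, divided by their unregulated values, both tend to one.

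This paper solves the limit problem for arbitrary networks. Let $\rho$ be the spectral radius of the spillover matrix and $\lambda$ the largest eigenvalue of its symmetric part. For nonnegative spillovers $\rho\le\lambda$, and we call the network \emph{balanced} when equality holds. Undirected networks are balanced, while generic directed networks are not.

Our main result is a complete classification (Theorem~\ref{thm.main}). In balanced networks the limit of Li and Zhou remains valid. In unbalanced networks a zero--one law replaces it. The network singles out one direction in price space. If the regulation permits unlimited movement in that direction, both welfare ratios tend to one. If it does not, both tend to zero, however loose its bounds may be. We give convergence rates, and the underlying limit formula also covers signed and disconnected networks.

We then connect the two regimes. For ceilings and bounds on price differences, the undirected limits of the profit and surplus ratios must be multiplied by $\chi$ and $\chi^2$ respectively, where
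\[
\chi=\frac{1-\delta\lambda}{1-\delta\rho}.
\]
Theorem~\ref{thm.uniform} proves this at every admissible $\delta$, uniformly over networks, with best possible error exponents. Near an undirected network we describe the transition for all convex regulations. It occurs when the imbalance is of order $\sqrt{1-\delta\lambda}$.

Finally, we drop convexity (Theorem~\ref{thm.closed}). In an unbalanced network, if either ratio converges then both do, and their limits coincide. A fixed regulation therefore cannot transfer a positive share of profit to consumers in the limit.

\vspace{12pt}
\noindent\textbf{Related literature}\hspace{1ex}
The closest work is Li and Zhou (2026), from whom we take the model, the welfare ratios and the statistic $\A$ used below. Consumption follows the game of Ballester, Calv\'o-Armengol and Zenou (2006), and the spectral method is in the spirit of Galeotti, Golub and Goyal (2020).

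Unregulated pricing in directed networks is well understood. Candogan, Bimpikis and Ozdaglar (2012) derive the optimal prices, and show that the cost to the firm of ignoring the network grows with its asymmetry; see also Bloch and Qu\'erou (2013). Fainmesser and Galeotti (2016) identify discounts for influence and premia for susceptibility, and compare consumer surplus with that under uniform pricing. Huang, Mani and Wang (2022) find that discrimination often adds little profit in large random networks. They relate its value to the mismatch between incoming and outgoing walks, an idea close to our balance condition. Bracale and Michailidis (2026) allow directed, signed networks and convex price constraints, with a focus on equilibrium and learning. Thus it is known that asymmetry makes discrimination valuable. Our contribution is to classify the joint effect of arbitrary regulations on profit and surplus under strong spillovers. For price indices in multiproduct regulation, see Armstrong and Vickers (1991, 2018).

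Section~\ref{sec.model} sets out the model and Section~\ref{sec.main} contains the classification. Section~\ref{sec.cs} asks when consumers can gain, and Section~\ref{sec.end} concludes. Proofs are in the Appendix.

\section{Model}\label{sec.model}

A monopolist serves $n\ge2$ markets at marginal costs $c_i$. The consumer in market $i$ chooses $x_i\in\R$ to maximize
\[
u_i=a_ix_i-\tfrac12x_i^2+\delta\sum_j g_{ij}x_ix_j-p_ix_i,
\]
where $a_i>c_i$ and $g_{ii}=0$. We do not require $g_{ij}=g_{ji}$. Write
\[
G=(g_{ij})=S+N,\qquad S=\tfrac12(G+G^T),\qquad N=\tfrac12(G-G^T).
\]
Let $\lambda\ge\lambda_2$ be the two largest eigenvalues of $S$, and $\rho$ the spectral radius of $G$.

\begin{assumption}\label{as.g}
$G$ is nonnegative, and the network is connected when directions are ignored.
\end{assumption}

Then $\lambda$ is simple and has a strictly positive unit eigenvector $w$.

\begin{assumption}\label{as.d}
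$0<\delta<1/\lambda$. We put $\eps=1-\delta\lambda$.
\end{assumption}

The firm moves first and picks $p$ from a set $K$, the \emph{regulation}. Consumers then choose simultaneously. In limits, $K$ is held fixed.

\begin{assumption}\label{as.k}
$K\subseteq\R^n$ is nonempty, closed and convex.
\end{assumption}

These assumptions apply unless we say otherwise. The three standard instruments are:
\begin{enumerate}
\item bounds on differences, $\mathcal D_\Delta=\{p:p_i-p_j\le\Delta_{ij}\ \forall i,j\}$, with $\Delta_{ij}\in\R\cup\{\infty\}$;
\item floors and ceilings, $\mathcal B=\{p:\underline p\le p\le\overline p\}$, with infinite bounds allowed;
\item average-price caps, $\mathcal E_{\theta,m}=\{p:\theta^Tp\le m\}$, with $\theta\ge0$ and $\sum_i\theta_i=1$.
\end{enumerate}

Define
\[
B=I-\delta G,\quad H=B^{-1},\quad M=I-\delta S,\quad d=\frac{a-c}{2},\quad p^0=\frac{a+c}{2},\quad \hat d=w^Td>0.
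\]
The inverse exists because $z^TBz=z^TMz\ge\eps\|z\|^2$. Equilibrium demand is $x=H(a-p)$. Consumer surplus $V=\sum_iu_i$ and profit $\Pi=(p-c)^Tx$ are
\begin{equation}\label{eq.basic}
V=\tfrac12\|x\|^2,\qquad \Pi=2d^Tx-x^TMx=\Pi^{ur}-\|x-x^{ur}\|_M^2,
\end{equation}
where $\|z\|_M^2=z^TMz$. The superscript $ur$ marks the unregulated optimum,
\begin{equation}\label{eq.ur}
x^{ur}=M^{-1}d,\qquad p^{ur}=p^0+\delta Nx^{ur},\qquad \Pi^{ur}=d^TM^{-1}d,
\end{equation}
found by Candogan et al.\ (2012). For $\delta\ge1/\lambda$, profit is unbounded along $x=sw$. Assumption~\ref{as.d} is therefore the whole range on which this benchmark exists.

By \eqref{eq.basic} the regulated firm has a unique optimum $(p^*,x^*)$. We study
\[
R_V^*=V(p^*)/V^{ur},\qquad R_\Pi^*=\Pi(p^*)/\Pi^{ur}.
\]

\section{The (Non-)Neutrality of Price Regulations}\label{sec.main}

\subsection{Fixed spillovers}

A price with nonnegative profit is \emph{efficient} if no other price weakly raises both $\Pi$ and $V$, and strictly raises one. A regulation is efficient if $p^*$ is. At fixed $\delta$, the results of Li and Zhou extend to directed networks with little change.

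\begin{lemma}\label{lem.eff}
There is $\bar\eta\in(0,2\eps)$ such that the efficient prices are exactly
\[
p(\eta)=p^0+\big(\delta N-\tfrac\eta2I\big)x(\eta),\qquad x(\eta)=\big(M-\tfrac\eta2I\big)^{-1}d,\qquad 0\le\eta\le\bar\eta.
\]
\end{lemma}

\begin{theorem}\label{thm.fixed}
Suppose that the regulation excludes $p^{ur}$. Then:
\begin{enumerate}
\item[(i)] $\mathcal D_\Delta$ is inefficient.
\item[(ii)] $\mathcal B$ is efficient if and only if $\overline p=p(\eta)$ for some $\eta\in(0,\bar\eta]$.
\item[(iii)] $\mathcal E_{\theta,m}$ is efficient if and only if $\theta\propto H^Tx(\eta)$ and $m=\theta^Tp(\eta)$ for some $\eta\in(0,\bar\eta]$.
\end{enumerate}
\end{theorem}

\subsection{Large spillovers}

We now let $\delta\to1/\lambda$, that is, $\eps\to0$. A regulation is \emph{neutral} if $(R_V^*,R_\Pi^*)\to(1,1)$. It causes \emph{collapse} if $(R_V^*,R_\Pi^*)\to(0,0)$. The directions in which it lets prices move without bound form its recession cone,
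\[
\rec K=\{q:p+sq\in K\text{ for all }p\in K,\ s\ge0\}.
\]

The following lemma does not need Assumption~\ref{as.g}. Let $E$ be the eigenspace of $S$ for $\lambda$, let $E_0=E\cap\ker N$, and let $P$ and $P_0$ be the orthogonal projections onto them.

\begin{lemma}\label{lem.limit}
Let $G$ be any real matrix with zero diagonal and $S\ne0$. Then $\eps x^*\to u^*$, where $u^*$ is the point nearest to $Pd$ in the closed convex set
\[
U=\{u\in E:\ P_0u\in\cl P_0(a-K),\ \ Nu\in\rec K\}.
\]
If $Pd\ne0$, which is automatic for nonnegative $G$, then
\[
R_V^*\to\frac{\|u^*\|^2}{\|Pd\|^2},\qquad R_\Pi^*\to1-\frac{\|u^*-Pd\|^2}{\|Pd\|^2}.
\]
\end{lemma}

Under Assumption~\ref{as.g}, $E$ is the line through $w$, and everything depends on the \emph{imbalance vector}
\[
b=\frac{Nw}{\lambda},\qquad b_i=\frac1{2\lambda}\sum_j(g_{ij}-g_{ji})w_j.
\]
Its $i$th entry measures the influence that market $i$ receives net of the influence it exerts. The network is \emph{balanced} if $b=0$, that is, if $Gw=G^Tw$. This is equivalent to $\rho=\lambda$. Indeed, a nonnegative unit vector $v$ with $Gv=\rho v$ gives $\rho=v^TSv\le\lambda$, and equality forces $v=w$ and $Nw=0$. Conversely, $Nw=0$ gives $Gw=\lambda w$.

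Following Li and Zhou, put $\A(p)=w^T(p-p^0)/\hat d$, and let $\A^*$ be the point of $\cl\A(K)$ nearest to zero.

\begin{theorem}\label{thm.main}
As $\delta\to1/\lambda$, exactly one of the following cases applies.
\begin{enumerate}
\item[(i)] If $b=0$, then $R_V^*\to(1-\A^*)^2$ and $R_\Pi^*\to1-(\A^*)^2$. When $K$ is a polyhedron, both errors are $O(\eps)$.
\item[(ii)] If $b\ne0$ and $b\in\rec K$, then $x^*-x^{ur}$ stays bounded, and
\[
R_V^*=1+O(\eps),\qquad R_\Pi^*=1+O(\eps).
\]
\item[(iii)] If $b\notin\rec K$, then $x^*$ and $\Pi(p^*)$ have finite limits $x_\infty$ and $\Pi_\infty$, and
\[
R_V^*/\eps^2\to\|x_\infty\|^2/\hat d^2,\qquad R_\Pi^*/\eps\to\Pi_\infty/\hat d^2.
\]
\end{enumerate}
\end{theorem}

The reason for the zero--one law can be read from \eqref{eq.ur}, which gives
\[
x^{ur}=(\hat d/\eps)\,w+O(1),\qquad p^{ur}=(\hat d/\eps)\,b+O(1).
\]
In a balanced network, demand grows without bound at fixed prices. In an unbalanced network it does not, because $\delta\rho$ stays away from one. The firm must then generate the growth itself, by subsidizing markets with $b_i<0$ and charging those with $b_i>0$. A regulation that blocks this direction keeps welfare bounded while the benchmark diverges.

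Since $w^Tb=0$, a nonzero $b$ has entries of both signs. Reading off the recession cones gives the next result.

\begin{corollary}\label{cor}
In an unbalanced network, each standard instrument is neutral under the condition below and causes collapse otherwise.
\begin{enumerate}
\item[(i)] For $\mathcal D_\Delta$: $b_i\le b_j$ whenever $\Delta_{ij}<\infty$. This fails if all $\Delta_{ij}$ are finite.
\item[(ii)] For $\mathcal B$: no market with $b_i>0$ has a ceiling, and no market with $b_i<0$ has a floor. This fails if all ceilings are finite or all floors are finite.
\item[(iii)] For $\mathcal E_{\theta,m}$: $\theta^Tb\le0$.
\end{enumerate}
\end{corollary}

In particular, merely forbidding negative prices causes collapse.

\subsection{Between neutrality and collapse}

The limit in Theorem~\ref{thm.main} is discontinuous in the network. To see what happens at a given $\delta$, let
\[
\chi=\frac{1-\delta\lambda}{1-\delta\rho}\in(0,1].
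\]

\begin{theorem}\label{thm.uniform}
For every $\gamma\in(0,1]$ and $L\ge1$ there is a constant $C=C(\gamma,L)$ with the following property. Suppose that $\lambda_2\le(1-\gamma)\lambda$, $\|d\|\le L\hat d$, $|\A^*|\le L$, and
\begin{equation}\label{eq.L}
\|p-p^0\|\le L\hat d\,\big(1+|\A(p)|\big)\qquad\text{for all }p\in K.
\end{equation}
Then, for every $n$ and every $\delta\in(0,1/\lambda)$,
\[
\big|R_\Pi^*-\chi\,(1-(\A^*)^2)\big|\le C\eps^{1/2},\qquad
\big|R_V^*-\chi^2(1-\A^*)^2\big|\le C\eps^{1/4}.
\]
Neither exponent can be increased.
\end{theorem}

For a given network, the hypotheses hold for some $\gamma$ and $L$ exactly when the cone
\[
\mathcal C=\rec K\cap w^\perp
\]
is $\{0\}$. (If \eqref{eq.L} fails for all $L$, normalizing the violating prices produces a unit vector in $\mathcal C$. The converse is clear.) This covers $\mathcal D_\Delta$ with finite bounds, and $\mathcal B$ with finite ceilings or finite floors.

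When $\mathcal C\ne\{0\}$, the firm can evade part of the loss. On $w^\perp$ define the norm $|v|_*^2=v^T(I-S/\lambda)^{-1}v$, with the inverse taken on $w^\perp$.

\begin{proposition}\label{prop.cross}
Fix $S$, $a$, $c$ and $K$. Let $N$ vary with $\delta$ so that $N\to0$ and $b/\sqrt\eps\to\beta$. Put
\[
\chi_\infty=\frac1{1+|\beta|_*^2},\qquad \chi_K=\frac1{1+\min_{q\in\mathcal C}|\beta-q|_*^2}.
\]
Then
\[
R_\Pi^*\to\chi_K-\chi_\infty(\A^*)^2,\qquad R_V^*\to(\chi_K-\chi_\infty\A^*)^2.
\]
\end{proposition}

Near an undirected network, the undirected prediction thus survives for every regulation if $b=o(\sqrt\eps)$. It already fails for uniform pricing when $b$ is of order $\sqrt\eps$. If $\A^*=0$, the limiting surplus ratio is the square of the limiting profit ratio, so consumers lose proportionally at least as much as the firm.

\subsection{Remarks and discussion}

\noindent\textbf{Balance is exceptional}\hspace{1ex}
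Fix $S$, and let $N$ range over antisymmetric matrices supported on its links. A vector $y$ is orthogonal to every $Nw$ only if $y_i/w_i=y_j/w_j$ on each link, that is, only if $y\propto w$. Balance therefore imposes $n-1$ independent linear conditions on $N$. On a tree it forces $N=0$.

Imbalance can also arise from an undirected graph. Suppose consumers respond to their neighbors' average consumption, so that $G$ is the row-normalized adjacency matrix. Its right Perron vector is $\mathbf 1$ and its left Perron vector is the degree vector. Hence $G$ is balanced only if the graph is regular.

\vspace{12pt}
\noindent\textbf{Nonnegative consumption}\hspace{1ex}
The zero--one law does not rely on negative quantities. If consumers must choose $x_i\ge0$, then \eqref{eq.basic} still holds by complementary slackness, and $x\le H[a-p]_+$. In the proof of Theorem~\ref{thm.main}(iii), unbounded demand becomes proportional to $w$ and hence strictly positive. The same contradiction then keeps optimal demand bounded. In case (ii), every outcome whose profit ratio tends to one has $\eps x\to\hat dw$, so the two models eventually have the same optimum.

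\subsection{Relationship to Li and Zhou (2026)}

For symmetric $G$, Theorem~\ref{thm.fixed} is their Theorem~1, and our proof follows theirs. The limits in Theorem~\ref{thm.main}(i) are then their Lemma~4(ii), from which their Theorem~2 follows. They compute first-order terms in $\eps$ for average-price caps and uniform pricing, so the rate in (i) cannot be improved. We obtain that rate for all polyhedral regulations. Cases (ii) and (iii) have no undirected counterpart. Even for undirected networks, where $\chi=1$, Theorem~\ref{thm.uniform} adds an error bound at each $\delta$, and Theorem~\ref{thm.closed} below removes convexity.

\section{Effects on Consumer Surplus}\label{sec.cs}

\subsection{Regulations of any shape}

In a balanced network, a regulation with $-1<\A^*<0$ trades profit for surplus in the limit. In an unbalanced network no convex regulation does so. One might hope that a nonconvex rule, such as a menu of permitted tariffs, would restore the trade-off. It does not.

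\begin{theorem}\label{thm.closed}
Let $K$ be any nonempty closed set, and select any optimal price at each $\delta$.
\begin{enumerate}
\item[(i)] Let $b=0$ and $\alpha=\inf_K|\A|$. Then $R_\Pi^*\to1-\alpha^2$. Every limit point of $R_V^*$ equals $(1-A)^2$ for some $A\in\cl\A(K)$ with $|A|=\alpha$.
\item[(ii)] Let $b\ne0$. Then
\[
\liminf R_V^*\le\liminf R_\Pi^*\le\limsup R_\Pi^*\le\limsup R_V^*.
\]
If either ratio converges, both converge to the same $r\in[0,1]$. Every $r\in[0,1]$ arises from some closed $K$.
\item[(iii)] Let $b\ne0$. Then $K$ is neutral if and only if there are $p_s\in K$ and $t_s\in\R$, indexed by $s>0$, such that $t_s/s\to1$ and $\|p_s-t_sb\|=o(\sqrt s)$ as $s\to\infty$.
\end{enumerate}
\end{theorem}

Since $R_\Pi^*\le1$, part (ii) gives $\liminf R_V^*\le1$ for every fixed regulation. The attainable limits $(R_V^*,R_\Pi^*)$ form the parabola $((1-A)^2,1-A^2)$ in a balanced network and the diagonal $(r,r)$, $0\le r\le1$, in an unbalanced one. Convex regulations reach only the two ends of the diagonal.

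\subsection{Average-price regulation}

In an undirected network, a binding average-price cap always raises consumer surplus (Li and Zhou, 2026, Proposition~2). This fails in every unbalanced network. Weights with $\theta^Tb>0$ exist, and they cause collapse. If $\theta^Tb<0$, the cap eventually stops binding, because $\theta^Tp^{ur}\to-\infty$. A cap that continues to bind therefore causes collapse unless $\theta^Tb=0$. The weights $\theta\propto w$, which are asymptotically efficient in the undirected case, are now merely neutral.

Consumers can still gain if the cap moves with $\delta$. Take $s\in(0,1]$ and $\theta\propto H^Td$, and choose $m$ so that the cap reads $d^Tx\ge(1+s)d^Tx^{ur}$. Since $d^Tx=(x^{ur})^TMx$, equation \eqref{eq.basic} gives $x^*=(1+s)x^{ur}$. Hence $R_V^*=(1+s)^2$ and $R_\Pi^*=1-s^2$ at every $\delta$. This is the equiproportional expansion familiar from Armstrong and Vickers (2018). In an unbalanced network it requires $m\to-\infty$.

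\subsection{Banning price discrimination}

Under uniform pricing, $\A^*=0$ and $\mathcal C=\{0\}$. By Theorem~\ref{thm.uniform}, the firm keeps approximately the share $\chi$ of its profit, and consumers keep approximately the share $\chi^2$ of their surplus. In an unbalanced network the ban thus harms both sides once spillovers are strong, whatever the intrinsic values.

\begin{example}\label{ex}
Take two markets with $a=(1,1)$, $c=0$, $g_{12}=1+\kappa$ and $g_{21}=1-\kappa$, where $0\le\kappa\le1$. The optimal uniform price is $1/2$, and
\[
R_\Pi^*=\frac{1-\delta^2}{1-\delta^2+\delta^2\kappa^2},\qquad
R_V^*=(R_\Pi^*)^2\Big(1+\frac{\delta^2\kappa^2}{(1+\delta)^2}\Big).
\]
The ban has no effect when $\kappa=0$. With $\kappa=0.5$ and $\delta=0.9$, it leaves about $48\%$ of profit and $25\%$ of consumer surplus.
\end{example}

\section{Conclusion}\label{sec.end}

The neutrality of standard price regulations under strong spillovers is a property of balanced networks. In all other connected networks, a convex regulation either leaves the firm's cross-subsidy free and is neutral, or restricts it and forgoes almost all of the available profit and surplus. For ceilings and bounds on price differences, two eigenvalues measure the loss.

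Two limitations remain. All results use linear-quadratic utility. In addition, for regulations with $\mathcal C\ne\{0\}$ we have determined the limit in every network, but the transition between the regimes only near undirected networks.

\appendix
\section{Proofs}

\subsection{Preliminaries}

We use three standard results.
\begin{itemize}
\item If $K$ is nonempty, closed and convex, then $\rec K$ is closed and consists of all limits of $s_kp_k$ with $p_k\in K$ and $s_k\downarrow0$ (Rockafellar, 1970, Theorem~8.2).
\item The distance from a point to the solution set of a consistent finite system of linear inequalities is at most a constant, depending only on the system, times the largest violation (Hoffman, 1952).
\item If $X$ is symmetric, each eigenvalue of $X+Y$ is within $\|Y\|$ of an eigenvalue of $X$ (Bauer and Fike, 1960).
\end{itemize}

Put $B_*=I-G/\lambda$ and $M_*=I-S/\lambda$, so that
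\[
B=B_*+\eps G/\lambda,\qquad M=M_*+\eps S/\lambda.
\]
If $B_*u=0$, then $u^TM_*u=0$, so $u\in E$. On $E$ we have $B_*u=-Nu/\lambda$. Hence $\ker B_*=E_0$.

The rest of this subsection uses Assumption~\ref{as.g}. As $|N_{ij}|\le S_{ij}$, we have $\|\delta N\|\le1$, $\|M\|\le2$ and $\|B\|\le3$. Let $P_\perp$ be the projection onto $w^\perp$, and let $h=\delta Nw=(1-\eps)b$. With respect to $\R w\oplus w^\perp$,
\begin{equation}\label{eq.block}
B=\begin{pmatrix}\eps&h^T\\-h&B_\perp\end{pmatrix},\qquad z^TB_\perp z=z^TMz\ge\gamma\|z\|^2\quad(z\perp w),
\end{equation}
where $\gamma\in(0,1]$ satisfies $\lambda_2\le(1-\gamma)\lambda$. In particular $\|B_\perp^{-1}\|\le1/\gamma$. Also,
\begin{equation}\label{eq.bench}
\eps x^{ur}=\hat dw+O(\eps),\qquad \eps\Pi^{ur}=\hat d^2+O(\eps),
\end{equation}
and both $\|\eps x^{ur}\|^2$ and $\eps\Pi^{ur}$ are at least $\hat d^2$.

If $b\ne0$, then $B_*$ is invertible and $B_*w=-b$. Therefore
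\begin{equation}\label{eq.H}
H=O(1),\qquad HB_*=I+O(\eps),\qquad -Hb=w+O(\eps).
\end{equation}

Finally, $\|H\|\le1/\eps$, so a fixed price earns $O(1/\eps)$. For any nonempty closed $K$, \eqref{eq.basic} then gives $\|x^*-x^{ur}\|_M^2=O(1/\eps)$, and hence
\begin{equation}\label{eq.apriori}
x^*=O(\eps^{-1}),\qquad P_\perp x^*=O(\eps^{-1/2}),\qquad Mx^*=O(\eps^{-1/2}).
\end{equation}

\subsection{Proof of Lemma~\ref{lem.eff} and Theorem~\ref{thm.fixed}}

For $0\le\eta<2\eps$, the function $\Pi+\eta V$ is strictly concave in $x$, with maximizer $x(\eta)$. So no outcome dominates $x(\eta)$. Its price is $a-Bx(\eta)=p(\eta)$. Let $\mu_i$ be the eigenvalues of $M$, and $\hat d_i$ the coordinates of $d$ in an orthonormal eigenbasis. Then
\[
\Pi(p(\eta))=\Pi^{ur}-\sum_i\frac{\hat d_i^2\,(\eta/2)^2}{\mu_i(\mu_i-\eta/2)^2}.
\]
As $\hat d>0$, this decreases continuously from $\Pi^{ur}$ to $-\infty$. Let $\bar\eta$ be its zero. Any other outcome with nonnegative profit has the same profit as some $x(\eta)$ with $\eta\le\bar\eta$, and thus strictly less surplus. This proves the lemma.

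The price gradient of profit at $p(\eta)$ is $2H^T(Mx(\eta)-d)=\eta H^Tx(\eta)$. Expanding both inverses in Neumann series shows that $H^Tx(\eta)$ is strictly positive. By concavity, $K\not\ni p^{ur}$ is efficient if and only if, for some $\eta\in(0,\bar\eta]$, the price $p(\eta)$ maximizes $p\mapsto p^TH^Tx(\eta)$ over $K$.

A strictly positive linear function has no maximizer on $\mathcal D_\Delta$, which is invariant under adding $\mathbf 1$. On $\mathcal B$, its only possible maximizer is $\overline p$. On $\mathcal E_{\theta,m}$, it has maximizers only when its coefficients are proportional to $\theta$, and these are the boundary points. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem.limit}}

Since $S\ne0$ has zero trace, $\lambda>0$. Both $G$ and $G^T$ act on $E_0$ as multiplication by $\lambda$. Thus $G$ preserves $E_0^\perp$, and $P_0B=BP_0=\eps P_0$. Because $\ker B_*=E_0$, the restriction of $H$ to $E_0^\perp$ stays bounded as $\eps\to0$. Put
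\[
F(u)=2d^Tu-\|u\|^2.
\]
On $E$ this equals $\|Pd\|^2-\|u-Pd\|^2$, so $u^*$ is its unique maximizer on $U$.

\emph{Lower bound.} Take $p_1\in K$ and $u\in E$ with $P_0u=P_0(a-p_1)$ and $Nu\in\rec K$. Such $u$ exist and are dense in $U$. Let $u_1=u-P_0u$. The price
\[
p=p_1+\frac{Nu}{\lambda\eps}=p_1-\frac{B_*u_1}{\eps}
\]
is feasible. It induces
\[
x=H(a-p_1)+\frac{u_1}{\eps}-\frac{HGu_1}{\lambda}=\frac u\eps+O(1).
\]
Since $Mu=\eps u$, we get $\eps\Pi(p)\to F(u)$. Hence $\liminf\eps\Pi(p^*)\ge F(u^*)$.

\emph{Upper bound.} From $M\succeq\eps I$ we have $\eps\Pi(p^*)\le F(\eps x^*)$, so $\eps x^*$ is bounded. Let $u$ be a limit point. Then
\[
(\eps x^*)^TM(\eps x^*)=\eps\big(2d^T\eps x^*-\eps\Pi(p^*)\big)\to0,
\]
so $u\in E$. Along the same sequence, $\eps p^*=\eps a-B\eps x^*\to Nu/\lambda$, which shows that $Nu\in\rec K$. Also $P_0(a-p^*)=\eps P_0x^*\to P_0u$. Thus $u\in U$ and $F(u)\ge F(u^*)$, so $u=u^*$.

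It follows that $\eps x^*\to u^*$ and $\eps\Pi(p^*)\to F(u^*)$. The ratios follow from $\eps x^{ur}\to Pd$ and $\eps\Pi^{ur}\to\|Pd\|^2$. If $G$ is nonnegative, $E$ contains a nonzero nonnegative vector, so $Pd\ne0$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm.main}}

\textbf{Part (i).} Here $U=\{\hat d(1-A)w:A\in\cl\A(K)\}$, and Lemma~\ref{lem.limit} gives the limits. By \eqref{eq.block} with $h=0$,
\begin{equation}\label{eq.split}
\Pi(p)=\frac{\hat d^2(1-\A(p)^2)}{\eps}+f_\eps(p),\qquad \eps w^Tx=\hat d(1-\A(p)),
\end{equation}
where $f_\eps(p)=(P_\perp(p-c))^TB_\perp^{-1}P_\perp(a-p)$. This is a quadratic in $P_\perp p$ with bounded coefficients. It is strongly concave uniformly in $\eps$, since $y^TB_\perp^{-1}y\ge\gamma\|y\|^2/9$.

If $K$ is a polyhedron, so is $K^*=\{p\in K:\A(p)=\A^*\}$, and $K^*\neq\emptyset$. Comparing $p^*$ with a fixed point of $K^*$ shows that $p^*$ is bounded. Write $A=\A(p^*)$. Hoffman's bound gives $p'\in K^*$ with $\|p^*-p'\|=O(|A-\A^*|)$. Because $\A^*$ is the projection of $0$ onto an interval containing $A$,
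\begin{equation}\label{eq.proj}
(A-\A^*)^2\le A^2-(\A^*)^2.
\end{equation}
Optimality of $p^*$ now yields
\[
\hat d^2(A-\A^*)^2/\eps\le f_\eps(p^*)-f_\eps(p')=O(|A-\A^*|).
\]
So $A-\A^*=O(\eps)$. Since $f_\eps(p^*)$ and $P_\perp x^*$ are bounded, \eqref{eq.bench} and \eqref{eq.split} give the rates.

\textbf{Part (ii).} Fix $p_1\in K$. For $j=-1,0,1$, the price $p_1+(1+j)(\hat d/\eps)b$ is feasible. By \eqref{eq.bench} and \eqref{eq.H}, it induces
\[
x_j=x^{ur}+j(\hat d/\eps)w+O(1).
\]
Let $y=x^{ur}-x^*$. Comparison with $x_0$ gives $\|y\|_M=O(1)$, so $P_\perp y$ and $My$ are bounded. The vector $x^*$ is the $M$-projection of $x^{ur}$ onto the convex set of feasible demands. Hence
\[
0\ge y^TM(x_{\pm1}-x^*)=\|y\|_M^2\pm\hat d\,w^Ty+O(1).
\]
Thus $w^Ty$ is bounded as well. The rates follow from \eqref{eq.basic} and \eqref{eq.bench}.

\textbf{Part (iii).} Here $b\ne0$, because $0\in\rec K$. By \eqref{eq.H} a fixed price earns bounded profit, so
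\[
0\le(x^*)^TMx^*\le2d^Tx^*+O(1).
\]
Suppose that $\|x^*\|\to\infty$ and $x^*/\|x^*\|\to v$ along a sequence. The inequality gives $v^TM_*v=0$ and $d^Tv\ge0$, so $v=w$. Then $p^*/\|x^*\|\to-B_*w=b$, which contradicts $b\notin\rec K$.

So $x^*$ and $p^*$ are bounded. As $H$ is continuous at $\delta=1/\lambda$, each limit point of $x^*$ maximizes $2d^Tx-x^TM_*x$ over the convex set $B_*^{-1}(a-K)$. By concavity, two maximizers differ by a vector $sw\in\ker M_*$. Their profits then differ by $2s\hat d$, so $s=0$. Hence $x^*$ converges, and \eqref{eq.bench} completes the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm.uniform}}

Rescale $a$, $c$ and $K$ so that $\hat d=1$. In Steps 1--3, all implied constants depend only on $\gamma$ and $L$. This is also true of the constants in \eqref{eq.bench}.

\textbf{Step 1: the demand matrix.} Let $\nu=h^TB_\perp^{-1}h$ and $\chi_0=\eps/(\eps+\nu)$. By \eqref{eq.block}, $\gamma\|h\|^2/9\le\nu\le\|h\|^2/\gamma$. Block inversion gives
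\[
\eps H=\chi_0\,(w+B_\perp^{-1}h)(w-B_\perp^{-T}h)^T+\eps B_\perp^{-1}P_\perp.
\]
Since $\chi_0\|h\|^2=O(\eps)$ and $\eps=O(\chi_0)$,
\[
e:=\|\eps H-\chi_0ww^T\|=O(\sqrt{\eps\chi_0}).
\]

The spectral radius of $\eps H$ is $\chi$, because $\rho$ is an eigenvalue of $G$. By Bauer--Fike, every matrix on the segment from $\chi_0ww^T$ to $\eps H$ has its eigenvalues in the discs of radius $e$ about $0$ and $\chi_0$. So $\chi\le\chi_0+e$. If $\chi_0>2e$, the discs are disjoint, and by continuity an eigenvalue remains in the second one. Then $\chi\ge\chi_0-e$. Otherwise $\chi\ge0\ge\chi_0-2e$. Thus $|\chi-\chi_0|\le2e$, and it suffices to prove the estimates with $\chi_0$ in place of $\chi$.

For $p\in K$ with $\A(p)=A$, both $\|a-p\|$ and $\|p-c\|$ are at most $2L(1+|A|)$. Consequently, for some $C_1=C_1(\gamma,L)$,
\begin{equation}\label{eq.est}
\begin{aligned}
|\eps\Pi(p)-\chi_0(1-A^2)|&\le C_1\sqrt{\eps\chi_0}\,(1+A^2),\\
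\|\eps x-\chi_0(1-A)w\|&\le C_1\sqrt{\eps\chi_0}\,(1+|A|).
\end{aligned}
\end{equation}
By \eqref{eq.L} and compactness, some $\bar p\in K$ has $\A(\bar p)=\A^*$. From now on, $A=\A(p^*)$.

\textbf{Step 2: the case $\chi_0\ge4C_1^2\eps$.} From $\Pi(p^*)\ge\Pi(\bar p)$ and \eqref{eq.est},
\[
A^2-(\A^*)^2\le C_1\sqrt{\eps/\chi_0}\,\big(2+A^2+(\A^*)^2\big).
\]
The factor in front of the bracket is at most $1/2$, so $A=O(1)$. Hence $A^2-(\A^*)^2=O(\sqrt{\eps/\chi_0})$. By \eqref{eq.proj}, $|A-\A^*|=O((\eps/\chi_0)^{1/4})$. Substituting in \eqref{eq.est} gives
\[
\eps\Pi(p^*)=\chi_0(1-(\A^*)^2)+O(\eps^{1/2}),\qquad \eps x^*=\chi_0(1-\A^*)w+O(\eps^{1/4}).
\]
Together with \eqref{eq.bench}, these are the required estimates.

\textbf{Step 3: the case $\chi_0<4C_1^2\eps$.} Now $\Pi(\bar p)=O(1)$ by \eqref{eq.est}. Write $x^*=\xi w+z$ with $z\perp w$. Optimality gives
\[
\eps\xi^2+\gamma\|z\|^2\le2\xi+2L\|z\|+O(1).
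\]
Therefore $\|z\|^2=O(1+|\xi|)$ and $\eps\xi=O(1)$. If $\eps\ge1/(8C_1^2)$, this shows that $\xi=O(1)$.

Otherwise $\nu\ge1/(8C_1^2)$, because $\eps+\nu=\eps/\chi_0>1/(4C_1^2)$. So $\|h\|$ is bounded away from zero. The two rows of $Bx^*=a-p^*$ read
\[
1-A=\eps\xi+h^Tz,\qquad \xi h=B_\perp z-P_\perp(a-p^*).
\]
The first gives $|A|=O(1+\|z\|)$. The second, with \eqref{eq.L}, then gives $|\xi|=O(1+\|z\|)=O(\sqrt{1+|\xi|})$. Again $\xi=O(1)$.

Thus $x^*$ and $\Pi(p^*)$ are $O(1)$. Both ratios are $O(\eps)$, and so is $\chi_0$. The estimates follow.

\textbf{Step 4: the exponents are optimal.} Take the data of Example~\ref{ex}. Then $\lambda=1$, $\rho=\sqrt{1-\kappa^2}$, $w=(1,1)/\sqrt2$ and $d=\hat dw$. Put $v=(1,-1)/\sqrt2$ and $D=\det B=1-\delta^2+\delta^2\kappa^2$. At the price $p^0+\hat d(Aw+yv)$, direct inversion gives
\[
\frac{\Pi}{\Pi^{ur}}=\frac\eps D\big[(1+\delta)(1-A^2)+2\delta\kappa y-\eps y^2\big],
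\]
\[
x=\frac{\hat d}{D}\Big(\big[(1+\delta)(1-A)+\delta\kappa y\big]w+\big[\delta\kappa(1-A)-\eps y\big]v\Big).
\]
Uniform pricing means $y=0$. The firm then picks $A=0$, which verifies the example.

For small $\eps$, let $\sigma=\sqrt{\eps/(1+\delta)}$, and choose $\kappa$ so that $\delta\kappa=(1+\delta)\sigma$. Then $D=2\eps(1+\delta)$, and
\[
\chi=\frac{1+\delta\rho}{2(1+\delta)}=\frac12+O(\eps).
\]
Let $K$ be the segment $A=y\sqrt\sigma$, $0\le y\le1$. The hypotheses hold with $\gamma=L=1$ and $\A^*=0$. On $K$ the profit ratio is $\frac12(1+2\sigma y-\sigma(1+\sigma)y^2)$, which is maximized at $y=1/(1+\sigma)$. Hence
\[
R_\Pi^*=\tfrac12+\tfrac12\sigma+O(\sigma^2),\qquad R_V^*=\tfrac14-\tfrac12\sqrt\sigma+O(\sigma).
\]
The errors have exact orders $\eps^{1/2}$ and $\eps^{1/4}$. \hfill$\square$

\subsection{Proof of Proposition~\ref{prop.cross}}

Again let $\hat d=1$. Write $\eps x=tw+\sqrt\eps\,\zeta$ with $\zeta\perp w$, and put $\beta_\eps=h/\sqrt\eps\to\beta$. By \eqref{eq.basic} and \eqref{eq.block},
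\[
\eps\Pi=2t-t^2-\zeta^TM\zeta+2\sqrt\eps\,d^T\zeta,
\]
\[
\big(1-\A(p),\ \sqrt\eps P_\perp(p-a)\big)=\big(t+\beta_\eps^T\zeta,\ t\beta_\eps-B_\perp\zeta\big).
\]
The first expression is uniformly coercive and converges locally uniformly to $\Phi(t,\zeta)=2t-t^2-\zeta^TM_*\zeta$. The linear map on the right of the second converges to the invertible map
\[
T(t,\zeta)=(t+\beta^T\zeta,\ t\beta-M_*\zeta).
\]

For $p\in K$, all finite limit points of the left side lie in $Y=(1-\cl\A(K))\times\mathcal C$. Conversely, the feasible prices $p_1+q/\sqrt\eps$, with $p_1\in K$ and $q\in\mathcal C$, attain a dense subset of $Y$ in the limit. It follows that the optimal $(t,\zeta)$ is bounded, and that its limit points maximize $\Phi$ on $T^{-1}Y$. This set is closed and convex, so the maximizer is unique. It remains to find it.

Suppose $T(t,\zeta)=(1-A,q)$, and put $(t_1,\zeta_1)=(t,\zeta)+A\chi_\infty(1,M_*^{-1}\beta)$. Then $T(t_1,\zeta_1)=(1,q)$, so $(t_1,\zeta_1)$ depends only on $q$. Expanding the squares and using $t_1+\beta^T\zeta_1=1$, we obtain
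\[
\Phi(t,\zeta)=\Phi(t_1,\zeta_1)-\chi_\infty A^2,\qquad \Phi(t_1,\zeta_1)=2t_1-t_1^2-|t_1\beta-q|_*^2.
\]
So the optimal $A$ is $\A^*$. Since $\mathcal C$ is a cone, $\Phi(t_1,\zeta_1)\le2t_1-t_1^2/\chi_K\le\chi_K$ when $t_1\ge0$. When $t_1<0$ it is negative.

Let $\pi$ be the projection of $\beta$ onto $\mathcal C$ in the norm $|\cdot|_*$. It is orthogonal to $\beta-\pi$ in the corresponding inner product. Hence $(t_1,\zeta_1)=\chi_K(1,M_*^{-1}(\beta-\pi))$ satisfies $T(t_1,\zeta_1)=(1,\chi_K\pi)$ and attains the bound $\chi_K$. The maximizer therefore has $t=\chi_K-\chi_\infty\A^*$ and value $\chi_K-\chi_\infty(\A^*)^2$. Finally, $\|\eps x\|^2=t^2+\eps\|\zeta\|^2$, and \eqref{eq.bench} gives the result. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm.closed}}

An optimal price exists because $K$ is closed and profit is coercive.

\textbf{Part (i).} In \eqref{eq.split}, $f_\eps$ is bounded above uniformly, and it is bounded at each fixed price. Hence $\eps\Pi(p^*)\to\hat d^2(1-\alpha^2)$ and $|\A(p^*)|\to\alpha$. By \eqref{eq.apriori}, $\eps x^*=\hat d(1-\A(p^*))w+o(1)$. The claim follows from \eqref{eq.bench}.

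\textbf{Part (ii).} We use an envelope argument, regarding the ratios as functions of $\eps$. Both are bounded by \eqref{eq.apriori}. Fix $k>0$, and let primes denote quantities at $\eps'=k\eps$. If the firm keeps the price $p^*(\eps)$ at $\eps'$, demand is
\[
x'=x^*+(\eps-\eps')H'Gx^*/\lambda=x^*+O(1),
\]
by \eqref{eq.H} and \eqref{eq.apriori}. Moreover, $M'x^*=O(\eps^{-1/2})$ and $(x^*)^TSx^*/\lambda=\|x^*\|^2+O(1/\eps)$. The resulting profit is therefore
\[
2d^Tx^*-(x^*)^TM'x^*+O(\eps^{-1/2})=\Pi(p^*)-(k-1)\eps\|x^*\|^2+O(\eps^{-1/2}).
\]
Optimal profit at $\eps'$ is at least this. Multiplying by $\eps/\hat d^2$ gives
\begin{equation}\label{eq.env}
R_\Pi^*(k\eps)/k\ \ge\ R_\Pi^*(\eps)-(k-1)R_V^*(\eps)+o(1).
\end{equation}

Let $\underline r,\overline r$ be the lower and upper limits of $R_\Pi^*$, and $\underline v,\overline v$ those of $R_V^*$. For $k<1$, apply \eqref{eq.env} along a sequence with $R_\Pi^*(k\eps)\to\underline r$. This gives $\underline v\le\underline r/k$. For $k>1$, apply it along a sequence with $R_\Pi^*(\eps)\to\overline r$. This gives $\overline v\ge\overline r/k$. Letting $k\to1$ proves the chain of inequalities. In particular, if $R_V^*$ converges, then $R_\Pi^*$ has the same limit.

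If instead $R_\Pi^*\to r$, then \eqref{eq.env} gives $\underline v\ge r/k$ for $k>1$, and $\overline v\le r/k$ for $k<1$. So $R_V^*\to r$. We have $r\in[0,1]$ because $R_V^*\ge0$ and $R_\Pi^*\le1$.

To attain a given $r\in[0,1]$, choose $v\perp w$ with $v^TM_*v=2\hat d(1-\sqrt r)$. Take the closed curve
\[
K=\{a-B_*(sw+\sqrt s\,v):s\ge0\}.
\]
The optimal $s$ is $O(1/\eps)$, since $sw+\sqrt s\,v=B_*^{-1}Bx^*$. For $s=O(1/\eps)$, \eqref{eq.H} gives $x=sw+\sqrt s\,v+O(1)$. Hence
\[
\Pi=2\hat d\sqrt r\,s-\eps s^2+O(\eps^{-1/2}).
\]
The maximum is $\hat d^2r/\eps+O(\eps^{-1/2})$, so $R_\Pi^*\to r$.

\textbf{Part (iii).} Put $s=\hat d/\eps$. By (ii), neutrality is equivalent to $R_\Pi^*\to1$. By \eqref{eq.basic}, this holds exactly when there are feasible demands with $\|x-x^{ur}\|_M^2=o(s)$. By \eqref{eq.block} and \eqref{eq.bench}, that condition is equivalent to $x=t_sw+o(\sqrt s)$ with $t_s/s\to1$. Since $Bw=-b+O(\eps)$, the corresponding price satisfies
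\[
p-t_sb=-B(x-t_sw)+O(1).
\]
Both $B$ and $B^{-1}$ are bounded, so $x-t_sw=o(\sqrt s)$ if and only if $p-t_sb=o(\sqrt s)$. \hfill$\square$

\section*{References}
\begin{list}{}{\leftmargin=2em \itemindent=-2em \itemsep=2pt}
\item Armstrong, M. and Vickers, J. (1991). Welfare effects of price discrimination by a regulated monopolist. \emph{RAND Journal of Economics}, 22(4):571--580.
\item Armstrong, M. and Vickers, J. (2018). Multiproduct pricing made simple. \emph{Journal of Political Economy}, 126(4):1444--1471.
\item Ballester, C., Calv\'o-Armengol, A., and Zenou, Y. (2006). Who's who in networks. Wanted: The key player. \emph{Econometrica}, 74(5):1403--1417.
\item Bauer, F. L. and Fike, C. T. (1960). Norms and exclusion theorems. \emph{Numerische Mathematik}, 2:137--141.
\item Bloch, F. and Qu\'erou, N. (2013). Pricing in social networks. \emph{Games and Economic Behavior}, 80:243--261.
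\item Bracale, D. and Michailidis, G. (2026). Equilibrium and pricing in consumer networks with nonlinear utilities: An online shape-constrained learning approach. arXiv:2605.14193.
\item Candogan, O., Bimpikis, K., and Ozdaglar, A. (2012). Optimal pricing in networks with externalities. \emph{Operations Research}, 60(4):883--905.
\item Fainmesser, I. P. and Galeotti, A. (2016). Pricing network effects. \emph{Review of Economic Studies}, 83(1):165--198.
\item Galeotti, A., Golub, B., and Goyal, S. (2020). Targeting interventions in networks. \emph{Econometrica}, 88(6):2445--2471.
\item Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards}, 49(4):263--265.
\item Huang, J., Mani, A., and Wang, Z. (2022). The value of price discrimination in large social networks. \emph{Management Science}, 68(6):4454--4477.
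\item Li, C. and Zhou, J. (2026). Price regulation and network spillovers. arXiv:2508.17301, version of January 2026; first posted August 2025.
\item Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.
\end{list}

\end{document}
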